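# Universally optimal configurations on flat two-dimensional tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin and Tenpas proved that a 4-point and a 6-point hexagonal configuration are universally optimal on their flat tori. The same is now known for every hexagonal configuration. We go beyond the hexagonal case. We construct continuous families of non-hexagonal universal optima of every cardinality, and we determine which types of universal optima occur on flat 2-tori. In particular, we find all universal optima with 4 or 6 points on every flat 2-torus, and all universal optima of every cardinality on the two tori of Hardin and Tenpas.

## 1. Introduction

Let $\Phi\subset\mathbb R^2$ be a lattice and let $X=(x_1,\dots,x_N)$, $N\ge2$, be a configuration on $\mathbb R^2/\Phi$. Repeated points are allowed. For $a>0$ put
$$E_a(X)=\frac1N\sum_{i,j=1}^N\sum_{w\in\Phi}e^{-a|x_i-x_j+w|^2}.$$
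We call $X$ *universally optimal* if, for every $a>0$, it minimizes $E_a$ among $N$-point configurations on the same torus. The terms $i=j$ are constant, so this is the definition of [HT]. For a lattice $\Lambda\supset\Phi$ we have $E_a(\Lambda/\Phi)=\Theta_a(\Lambda):=\sum_{w\in\Lambda}e^{-a|w|^2}$.

### Previous results

Let $A_2$ be the hexagonal lattice of minimal distance 1, and let $L=\mathbb Z\times\sqrt3\,\mathbb Z$. Hardin and Tenpas [HT] proved the universal optimality of a hexagonal 4-point configuration $\omega_4^*$ on $\mathbb R^2/A_2$ and of a hexagonal 6-point configuration $\omega_6^*$ on $\mathbb R^2/L$. Earlier examples had two or three points (see [B] and [HT, §3]).

In 2026 OpenAI [O] proved the Cohn–Kumar conjecture in the plane, and Faulhuber and Petersen [FP] proved uniqueness. So $\Lambda/\Phi$ is universally optimal whenever $\Lambda$ is hexagonal. For each $N$ this covers finitely many shapes of torus. For the Coulomb energy alone, persistence of the minimizer under small deformations of the torus is announced in [A]. I know of no earlier non-hexagonal universal optimum with $N\ge3$ on a flat 2-torus.

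### New results

For $h>0$ put
$$Z_h=\mathbb Z(1,0)+\mathbb Z(\tfrac12,h),\qquad \Phi_{N,h}=\mathbb Z(1,0)+\mathbb Z(\tfrac N2,Nh),\qquad h_0=\frac1{2\sqrt3}.$$
We call $Z_h/\Phi_{N,h}$ the $N$-point *zigzag of pitch $h$*. The $\Phi_{N,h}$ are exactly the sublattices of $Z_h$ containing $(1,0)$. The lattice $Z_h$ is hexagonal only for $h=h_0$ and $h=3h_0$.

**Theorem 1.** *For every $N\ge2$ and $h\ge h_0$ the zigzag is universally optimal. For each $a$ it is the only minimizer up to translation. For $N\ge3$ and $h<h_0$ it is not universally optimal.*

The case $N=6$, $h=h_0$ is $\omega_6^*$. The theorem extends it from $L$ to $\mathbb Z\times t\mathbb Z$ for every $t\ge\sqrt3$.

For $0<\delta\le1$ let $u,v$ be unit vectors with $|u-v|^2=1+\delta$. Their angle $\varphi$ lies in $(60^\circ,90^\circ]$. For $\gcd(k,N)=1$ define the $N$-point configuration
$$R(N,k,\delta)=(\mathbb Zu+\mathbb Zv)\big/\{mu+nv:\ m+kn\equiv0 \pmod N\}.$$

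**Theorem 2.** *Up to similarity, every universally optimal configuration on a flat 2-torus is one of the following:*

- *(a) $\Lambda/\Phi$ with $\Lambda$ hexagonal;*
- *(b) the two-point honeycomb $\{0,(\frac12,\frac{\sqrt3}6)\}$ on $\mathbb R^2/A_2$;*
- *(c) a zigzag of pitch $h\ge h_0$;*
- *(d) $R(N,k,\delta)$ with $k\not\equiv\pm1\pmod N$.*

*All configurations (a)–(c) are universally optimal. A universal optimum of type (d) with $N\ge23$ satisfies*
$$\delta<\frac{3\log(7N)}{N-5}.\tag{1}$$

A positive integer is *Loeschian* if it has the form $m^2+mn+n^2$.

**Theorem 3.**

1. *For $N\in\{2,3,4,6\}$, the universal optima on all flat 2-tori are exactly those of types (a)–(c).*
2. *On $\mathbb R^2/A_2$ the only non-hexagonal universal optimum is the two-point honeycomb. So a universal optimum exists if and only if $N=2$ or $N$ is Loeschian.*
3. *On $\mathbb R^2/L$ the only non-hexagonal universal optimum is the 4-point zigzag of pitch $\sqrt3/4$. So a universal optimum exists if and only if $N=4$ or $N/2$ is Loeschian.*

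Finally, every pair $(N,k)$ in (d) occurs.

**Theorem 4.** *If $\gcd(k,N)=1$, then $R(N,k,\delta)$ is universally optimal for all sufficiently small $\delta>0$.*

We do not determine the exact set of admissible $\delta$ in (d). This is the only part of the classification left open.

### Results used

**(H)** [O]; see [FP, Theorem 1.2]. If $\Lambda$ is hexagonal and has the same density as $X+\Phi$, then $E_a(X)\ge\Theta_a(\Lambda)$. Equality for one $a$ forces $X+\Phi$ to be congruent to $\Lambda$.

**(H′)** Suppose the density is 1, so that $\Lambda$ has minimal distance $\rho=(2/\sqrt3)^{1/2}$. There is an absolute constant $c>0$ such that, if two points of $X$ are at distance $r<\rho$, then
$$E_a(X)-\Theta_a(\Lambda)\ge\frac cN(\rho^2-r^2)^2\cdot\begin{cases}a\,e^{-a\rho^2},&a\ge\pi,\\ a^{-2}e^{-\pi^2\rho^2/a},&a\le\pi.\end{cases}$$
This is the linear programming identity of [FP, §4] combined with the bounds in Steps 1–4 of the proof of [FP, Lemma 4.2], which come from [O]. By continuity it covers repeated points, and hence so does (H).

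**(Z)** [CK]; see [HT, §2]. Equally spaced points on a circle minimize every periodized Gaussian energy.

**(B)** [B]; see [HT, §3]. The two-point honeycomb is universally optimal.

**(T)** [FT]. A periodic planar set of density 1 and minimal distance at least $\rho$ is a translate of a hexagonal lattice.

**(Le)** [Le, §2.8]. For a hexagonal lattice $\Lambda$, a unit vector $\mathbf e$ and $b>0$, the function $\Psi(\eta)=\sum_{w\in\Lambda}((w+\eta)\cdot \mathbf e)^2e^{-b|w+\eta|^2}$ satisfies $\Psi(\eta)>\Psi(0)$ for all $\eta\notin\Lambda$.

The necessary conditions in §§3–5 use none of these results.

## 2. Optimality of zigzags

Put $p_a(s)=\sum_{m\in\mathbb Z}e^{-a(s+m)^2}$.

**Lemma 5.** *For $0<a<b$ there are $\lambda,\mu>0$ such that $p_a\ge\lambda p_b+\mu$ on $\mathbb R$, with equality on $\frac12\mathbb Z$.*

*Proof.* As in [HT], we use Poisson summation and the Jacobi triple product. They give $p_a(s)=p_a(\frac12)P_a(\cos^2\pi s)$, where
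$$P_a(z)=\prod_{r\ge1}\bigl(1+\kappa_r(a)z\bigr),\qquad \kappa_r(a)=\sinh^{-2}\frac{(2r-1)\pi^2}{2a}.$$
Note that $\kappa_r'(a)>0$. Let $G_r(z)=\prod_{j\ne r}(1+\kappa_jz)^{-1}$. For $0<z\le1$,
$$\partial_a\log\bigl(P_a(z)-1\bigr)=\sum_r\frac{\kappa_r'\,zP_a(z)}{(1+\kappa_rz)(P_a(z)-1)}=\sum_r\frac{\kappa_r'}{\kappa_r+(1-G_r(z))/z}.$$
The function $G_r$ is log-convex, hence convex, and $G_r(0)=1$. So $(1-G_r(z))/z$ is positive and decreasing, and the sum increases with $z$.

It follows that $(P_a(z)-1)/(P_a(1)-1)$ is nonincreasing in $a$. With $\tau=(P_a(1)-1)/(P_b(1)-1)\in(0,1)$ we obtain $P_a\ge\tau P_b+1-\tau$ on $[0,1]$, with equality at $z=0$ and $z=1$. Multiply by $p_a(\frac12)$. ∎

*Proof of Theorem 1 for $h\ge h_0$.* Let $h>h_0$, and let $X=((s_i,y_i))_i$ be any $N$-point configuration on $\mathbb R^2/\Phi_{N,h}$. Then
$$E_a(X)=\frac1N\sum_{i,j}\sum_{n\in\mathbb Z}p_a\!\left(s_i-s_j+\tfrac{nN}2\right)e^{-a(y_i-y_j+nNh)^2}.$$
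The map $(s,y)\mapsto(s,yh_0/h)$ sends $X$ to a configuration $X'$ on $\mathbb R^2/\Phi_{N,h_0}$. Apply Lemma 5 with $b=a(h/h_0)^2$, and then (H) and (Z):
$$E_a(X)\ge\lambda E_b(X')+\frac\mu N\sum_{i,j,n}e^{-a(y_i-y_j+nNh)^2}\ge\lambda\,\Theta_b(Z_{h_0})+\mu\sum_ne^{-an^2h^2}.$$
For the zigzag, the horizontal differences lie in $\frac12\mathbb Z$, the configuration $X'$ is hexagonal, and the heights are equally spaced. So both inequalities are equalities, and the zigzag is a minimizer.

If $X$ is any minimizer, then equality holds in (H) for $X'$. So $X'$ comes from a translate of a hexagonal lattice of minimal distance $1/\sqrt3$ containing $(1,0)$. The only such lattice is $Z_{h_0}$. This proves uniqueness. The case $h=h_0$ follows directly from (H) in the same way. ∎

For $N=6$, the optimality proof needs only [HT] in place of (H). The case $h<h_0$ is treated in the next section.

## 3. The list (a)–(d)

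The balance condition below goes back to Leech [L], and balanced planar sets were classified by Pierson and Wellman [PW]. Adding the second variation allows a short independent argument.

Let $X$ be universally optimal and put $C=X+\Phi$. Let $d$ be the least distance on the torus between $x_i$ and $x_j$, $i\ne j$. Letting $a\to\infty$ in the off-diagonal part of the energy gives:

**Packing.** $X$ maximizes $d$. In particular $d>0$.

A *contact* is a pair $x,y\in C$ with $|x-y|=d$ and $x-y\notin\Phi$. The gradient of $E_a$ vanishes at $X$ for all $a$. Its leading term as $a\to\infty$ gives:

**Balance.** The contact vectors $y-x$ at each point $x$ sum to zero.

For a $\Phi$-periodic displacement $\xi:C\to\mathbb R^2$, write $\Delta\xi=\xi(y)-\xi(x)$. The second variation is nonnegative:
$$\sum_{x\in X}\sum_{y\in C}\Bigl[2a\bigl((y-x)\cdot\Delta\xi\bigr)^2-|\Delta\xi|^2\Bigr]e^{-a|y-x|^2}\ge0.\tag{2}$$
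Pairs with $y-x\in\Phi$ contribute nothing. Letting $a\to\infty$ gives:

**Rigidity.** If $\Delta\xi\perp y-x$ on all contacts, then $\Delta\xi=0$ on all contacts.

Consequently, *a point with a contact has at least three*. One contact violates balance. Two contacts would be opposite, and moving the point and its $\Phi$-translates perpendicularly would violate rigidity.

For $N\ge3$ and $h<h_0$, the only contact vectors of the zigzag are $\pm(0,2h)$. This completes the proof of Theorem 1.

### Case 1: $\Phi$ has a nonzero vector shorter than $d$

Normalize a shortest vector of $\Phi$ to be $(1,0)$, so that $d>1$. Then $C$ is a union of rows $x+\mathbb Z(1,0)$. Rows in different $\Phi$-classes are at vertical distance at least
$$h:=\sqrt{d^2-\tfrac14}>\frac d2.$$
Between two rows of one class lies a row of every other class. So all gaps between rows are at least $h$, and contacts join only consecutive rows.

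A point has at most two contacts with the row above it. If it has two, they are with adjacent points of that row, so the contact vectors are $(\pm\frac12,h)$. The analogous statement holds for the row below.

A point with a contact has at least three, so it has two on one side. By balance and $2h>d$, it has two on the other side as well. Induction over the rows shows that $C$ is a translate of $Z_h$. Since $(1,0)\in\Phi$, we are in case (c).

### Case 2: all distances in $C$ are at least $d$

Join all pairs of points at distance $d$. This gives a plane graph whose angles are at least $60^\circ$. Edges that are not contacts come in opposite pairs and have $\Delta\xi=0$. So balance and rigidity also hold with "edge" in place of "contact".

Let $\Gamma$ be a connected component containing a contact. All its vertices have degree at least 3. Indeed, a vertex of smaller degree would have only two edges $\pm w$ with $w\in\Phi$, and then $\Gamma$ would be a line without contacts.

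We use the following fact.

$(*)$ *If five unit vectors sum to zero and all angles between cyclically consecutive ones are at least $60^\circ$, then all these angles are less than $90^\circ$.*

Otherwise, project onto the bisector of a gap of at least $90^\circ$. The projections sum to at most $2\cos45^\circ+2\cos105^\circ+\cos165^\circ<0$, a contradiction.

By balance and $(*)$, the angles at a vertex of $\Gamma$ are as follows.

| Degree | Angles |
|---|---|
| 3 | all $120^\circ$ |
| 4 | $\theta$ and $180^\circ-\theta$, alternating |
| 5 | all less than $90^\circ$, not all $60^\circ$ |
| 6 | all $60^\circ$ |

All angles lie in $[60^\circ,120^\circ]$. The faces of $\Gamma$ have no reflex corners, so they are convex. Their exterior angles are at least $60^\circ$, so they are equilateral polygons with at most six sides, and the hexagons are regular. By $(*)$ applied to the side vectors, all angles of a pentagonal face exceed $90^\circ$.

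*Suppose some angle $\varphi$ lies in $(60^\circ,90^\circ]$.* Its face must be a rhombus. Each side of this rhombus ends in a corner of angle $180^\circ-\varphi\in[90^\circ,120^\circ)$, and this corner has degree 4. The face across that side therefore has angle $\varphi$ there, with the same side directions. So it is a translate of the rhombus. By induction, $\Gamma$ is the grid of a rhombic lattice of angle $\varphi$.

*Otherwise all angles are $60^\circ$ or $120^\circ$.* There are then no pentagons. There are no rhombi either, because a short diagonal would be an edge. So the faces are triangles and regular hexagons. An edge at a vertex of degree 3, 4 or 6 borders two, one or no hexagons, respectively. Hence all degrees agree, and $\Gamma$ is the honeycomb, kagome (trihexagonal) or triangular tiling.

In every case each point of the plane is within distance $d$ of a vertex of $\Gamma$. So $\Gamma$ contains all of $C$. The triangular tiling is case (a).

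By rigidity, the linear map $\xi\mapsto((y-x)\cdot\Delta\xi)$, indexed by the edges modulo $\Phi$, has only the constants in its kernel. Its rank is therefore $2N-2$.

- The kagome tiling has $2N$ edges, and the values sum to zero over each of the three edge directions. The rank is at most $2N-3$, a contradiction.
- The honeycomb has $3N/2$ edges, and the values sum to zero by balance. So $2N-2\le3N/2-1$, which gives $N=2$. This is case (b).

It remains to treat the rhombic lattice $\Lambda=\mathbb Zu+\mathbb Zv$. Let $v^\perp$ be a unit normal to $v$. Put $\xi=v^\perp$ on $\Phi+\mathbb Zu$ and $\xi=0$ elsewhere. Rigidity forces $v\in\Phi+\mathbb Zu$. So $u$ generates $\Lambda/\Phi$, and by symmetry so does $v$. Thus $X$ is similar to some $R(N,k,\delta)$.

If $k\equiv\pm1$, then $u\mp v\in\Phi$, and $X$ is a zigzag of pitch $|u\pm v|/(2|u\mp v|)>h_0$. Otherwise we are in case (d).

Types (a)–(c) are universally optimal by (H), (B) and Theorem 1. This proves Theorem 2 apart from (1). It also proves Theorem 3(1), because $\pm1$ are the only units modulo 2, 3, 4 and 6.

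## 4. Proof of the bound (1)

Put $\sigma_j=\sin^2(\pi j/N)$ and $S=\sin^2\varphi=(1+\delta)(3-\delta)/4$.

**Lemma 6.** *If $R(N,k,\delta)$ is universally optimal, then for all $a\ge6$*
$$0.98\,\sigma_k\le(2aS-1)\bigl(\sigma_1+\sigma_{k-1}e^{-a\delta}+\sigma_{k+1}e^{-a}\bigr).\tag{3}$$
*If moreover $\sigma_k/\sigma_1\ge W\ge18$, then*
$$\delta W<3\log(7W).\tag{4}$$

*Proof.* Add the inequalities (2) for the real and imaginary parts of $\xi(mu+nv)=e^{2\pi i(m+kn)/N}v^\perp$. This gives
$$\sum_{m,n}\sigma_{m+kn}(2aSm^2-1)\,e^{-a(Q(m,n)-1)}\ge0,\qquad Q=m^2+n^2+(1-\delta)mn.$$
Keep one term from each pair $\pm(m,n)$. The terms with $m=0$ contribute at most $-\sigma_k$. The terms $(1,0)$ and $(1,\pm1)$ contribute at most the right side of (3).

The remaining terms have $m\ge1$ and $r=\max(m,|n|)\ge2$. For them, $Q\ge3r^2/4$ and $\sigma_{m+kn}\le(m+|n|)^2\sigma_k$. The sum of $m^2(m+|n|)^2$ over the terms with a given $r$ is 234 for $r=2$, and at most $16r^5$ in general. So these terms contribute at most $470\,a\,e^{-2a}\sigma_k<0.02\,\sigma_k$. This proves (3).

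For (4), take $a=W/3$. We have $\sigma_{k\pm1}\le(1+18^{-1/2})^2\sigma_k<1.53\,\sigma_k$. So (3) gives $0.98\le\frac23+2.04\,We^{-a\delta}$, and hence $e^{a\delta}<7W$. ∎

Since $\sin^2x\ge x^2-x^4/3$, we have
$$\frac{\sigma_k}{\sigma_1}\ge K^2-\frac{\pi^2K^4}{3N^2}\qquad\text{whenever } 0\le K\le|k|\le N/2.\tag{5}$$
Exchanging $u$ and $v$ replaces $k$ by its inverse $k'$ modulo $N$. Choose $|k|,|k'|\le N/2$. In case (d) we have $kk'\ne1$, so $|kk'|\ge N-1$, and we may assume $k^2\ge N-1$. Then (5) allows $W=N-5$ in (4). This proves (1) and completes Theorem 2. ∎

## 5. The two tori of Hardin and Tenpas

We prove parts 2 and 3 of Theorem 3. Let $\zeta=e^{i\pi/3}$ and $\mathcal E=\mathbb Z[\zeta]$. Up to similarity, the dual lattice $\Phi^*$ is $\mathcal E$ for $\Phi=A_2$, and $\mathbb Z[\sqrt{-3}]=\mathbb Z+2\mathcal E$ for $\Phi=L$. Let $\iota\in\{1,2\}$ be its index in $\mathcal E$.

**Type (a).** The hexagonal sublattices of $\Phi^*$ are the $\gamma\mathcal E$ with $0\ne\gamma\in\iota\mathcal E$. So type (a) occurs exactly when $N/\iota$ is Loeschian.

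**Type (c).** Let $w\in\Phi$ be the vector corresponding to $(1,0)\in\Phi_{N,h}$. The condition $h\ge h_0$ reads $N|w|^2\le2\sqrt3\operatorname{covol}(\Phi)$, and equality gives a hexagonal lattice. For $A_2$ and $L$ the right side is 3 and 6. So a non-hexagonal zigzag has $|w|=1$.

On $A_2$ it would have $N=2$, but $\Phi_{2,h}$ is rectangular. On $L$, the equality $\Phi_{N,h}=L$ forces $N$ to be even. The values $N=2,6$ give hexagonal lattices, which leaves $N=4$ and $h=\sqrt3/4$.

**Type (d).** Suppose that $\Lambda/\Phi$ is a universal optimum of type (d). We derive a contradiction. Up to signs and order, the dual basis of $u,v$ is a pair $\alpha,\beta\in\Phi^*\subset\mathcal E$ with $\beta=e^{i\varphi}\alpha$. Define the positive integers
$$A=|\alpha|^2,\qquad M=[\mathcal E:\Lambda^*]=\tfrac2{\sqrt3}A\sin\varphi=\iota N,\qquad g=M-A,\qquad y=|\beta-\zeta\alpha|^2.$$
Expanding $y$ gives $2A\cos\varphi=M-4g-2y$. We also have $(2A\cos\varphi)^2+3M^2=4A^2$ and $\cos\varphi\ge0$. Therefore
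$$M=y+4g+\frac{3g^2}y,\qquad y\le\sqrt3\,g,\qquad\delta=\frac{3g+2y}{M-g}.\tag{6}$$
In particular, $y$ is a Loeschian divisor of $3g^2$.

*Packing test: the interval $[M,M+g]$ contains no number $M'=\iota^2\ell$ with $\ell$ Loeschian.* Otherwise the torus carries a hexagonal configuration of $M'/\iota\ge N$ points with squared minimal distance $4/(3M')$. The squared minimal distance of $\Lambda$ is $4A/(3M^2)$. This is smaller, because $AM'\le(M-g)(M+g)<M^2$. Discarding surplus points contradicts the packing condition of §3.

*The torus $A_2$.* If $g\ge7$, then (6) gives $23\le M\le(g+1)(3g+1)$ and
$$\delta(M-5)\ge3g+2>3\log\bigl(7(g+1)(3g+1)\bigr).$$
This contradicts (1). For $g\le6$, the table lists all solutions of (6). Each has a Loeschian $\ell\in[M,M+g]$, so each fails the packing test.

| $g$ | $y$ | $M$ | $\ell$ |
|---|---|---|---|
| 1 | 1 | 8 | 9 |
| 2 | 1, 3 | 21, 15 | 21, 16 |
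| 3 | 1, 3 | 40, 24 | 43, 25 |
| 4 | 1, 3, 4 | 65, 35, 32 | 67, 36, 36 |
| 5 | 1, 3 | 96, 48 | 97, 48 |
| 6 | 1, 3, 4, 9 | 133, 63, 55, 45 | 133, 63, 57, 48 |

*The torus $L$, with $A$ even.* Then $\alpha,\beta\in2\mathcal E$. The pair $\alpha/2,\beta/2$ has parameters $M/4$, $g/4$ and the same $\delta$. By the computation just made, either $[M,M+g]$ contains four times a Loeschian number, or $M/4\ge23$ and (1) fails with $M/4$ in place of $N$. The right side of (1) is decreasing and $N=M/2$, so both alternatives are impossible.

*The torus $L$, with $A$ odd and $y\ge3$.* Here $g$ is odd and $N=M/2\le(g+1)(g+3)/2$. If $g\ge11$, then $N\ge23$ and
$$\delta(N-5)\ge\tfrac12(3g+6)>3\log\bigl(\tfrac72(g+1)(g+3)\bigr),$$
contradicting (1). Six pairs $(g,y)$ remain.

- The pairs $(5,3),(7,3),(9,3),(9,9)$ have $M=48,80,120,72$. They fail the packing test with $M'=48,84,124,76$.
- The pair $(7,7)$ has $N=28$ and $\delta=5/7$. It violates (1).
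- The pair $(3,3)$ has $N=12$ and $\delta=5/7$, and necessarily $k\equiv\pm5$. At $a=6$ the left side of (3) exceeds $0.91$. Using $\sigma_{k\pm1}\le1$, the right side is less than $0.90$.

*The torus $L$, with $A$ odd and $y=1$.* Write $g=2q-1$. By (6), $q$ determines $\varphi$. The number $\alpha(e^{i\varphi}-\zeta)$ is a unit and $\alpha\equiv1\pmod{2\mathcal E}$, so $q$ also determines $\alpha$ up to sign. The pair
$$\alpha=(3q-1)-q\sqrt{-3},\qquad\beta=\bar\alpha$$
has the required parameters, so it is our pair up to sign.

Thus $N=2q(3q-1)$. Put $K=6q-1$. Then $(\alpha+K\beta)/N=3+\sqrt{-3}\in\Phi^*$. Labelling $u,v$ so that $u$ corresponds to $\alpha$, we get $k\equiv\pm K$. Also $K^2=6N+1$ and $\delta=K/A>3/K$.

- If $q=1$, then $N=4$, and type (d) does not exist.
- If $q=2$, then $N=20$, $k\equiv\pm11$ and $\delta=11/37$. At $a=16$ the left side of (3) exceeds $0.95$ and the right side is less than $0.90$.
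- If $q\ge3$, then $17\le K\le N/2$, and (5) allows $W=K^2-120$. But $\delta W>3(K-120/K)>3\log(7K^2)$, contradicting (4).

This proves Theorem 3. ∎

## 6. Proof of Theorem 4

The difficulty is that the range of $\delta$ must not depend on $a$.

Let $\Lambda$ be the hexagonal lattice of density 1 with basis $u,v=\rho e^{\mp i\pi/6}$. Let $\Phi=\{mu+nv:m+kn\equiv0\pmod N\}$ and $T=\operatorname{diag}(e^{-\varepsilon},e^{\varepsilon})$. A vector $w$ of argument $\vartheta$ satisfies
$$|Tw|^2=|w|^2(\cosh2\varepsilon-\sinh2\varepsilon\cos2\vartheta).\tag{7}$$
The configuration $T\Lambda/T\Phi$ is similar to $R(N,k,\delta)$, where $\delta$ increases continuously from 0 with $\varepsilon$.

Suppose the theorem fails. Then along a sequence $\varepsilon\downarrow0$ there are numbers $a$ and configurations $X$ on $\mathbb R^2/\Phi$ with
$$E_a(TX)<\Theta_a(T\Lambda).\tag{8}$$
Pass to a subsequence on which $X\to X_\infty$, $a\to a_\infty\in[0,\infty]$, and $a\varepsilon$ converges in $[0,\infty]$. Below, $c$ and $C$ denote positive constants that are uniform along the sequence.

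Put $m_\eta(X)=\frac1N\sum_je^{2\pi i\eta\cdot x_j}$. Poisson summation gives
$$E_a(TX)=\frac\pi a\sum_{\eta\in\Phi^*}|m_\eta(X)|^2e^{-\pi^2|T^{-1}\eta|^2/a}.\tag{9}$$

### Step 1. The limit $X_\infty$ is hexagonal

By (T), it suffices to show that its minimal distance is at least $\rho$. If $0<a_\infty<\infty$, this follows from (8) and (H′).

If $a_\infty=\infty$, then (8) shows that every distance $r$ in $T(X+\Phi)$ satisfies
$$r^2\ge|Tu|^2-C/a,\tag{10}$$
and the right side tends to $\rho^2$.

If $a_\infty=0$, recall that $\Lambda^*$ also has minimal distance $\rho$. So (8) and (9) give $m_\eta(X_\infty)=0$ for $0<|\eta|<\rho$. Hence $E_b(X_\infty)-\Theta_b(\Lambda)=O(b^{-1}e^{-\pi^2\rho^2/b})$ as $b\to0$. By (H′), this excludes distances below $\rho$.

After translating, we may therefore write $X=\{x+\xi(x):x\in\Lambda'/\Phi\}$. Here $\Lambda'\supset\Phi$ is a fixed hexagonal lattice of density 1, the displacement $\xi$ has mean zero, and $\|\xi\|\to0$. The lattice $\Lambda'$ need not equal $\Lambda$.

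### Step 2. Eventually $E_a(TX)\ge\Theta_a(T\Lambda')$

*The case $0<a_\infty<\infty$.* Since $T\Lambda'$ is a lattice, $\xi=0$ is a critical point of the energy. At $\varepsilon=0$ the Hessian splits over the characters $e^{2\pi i\eta\cdot x}$ of $\Lambda'/\Phi$ into real symmetric $2\times2$ blocks. By Poisson summation, the value of a block on a unit vector $\mathbf e$ is a positive multiple of $\Psi(\eta)-\Psi(0)$, where $\Psi$ is formed with $\Lambda'^*$ and $b=\pi^2/a$.

By (Le), the Hessian is positive definite on displacements of mean zero. It remains so for $(a,\varepsilon,\xi)$ near $(a_\infty,0,0)$, which proves the claim.

*The case $a_\infty=0$.* For $\eta\in\Phi^*\setminus\Lambda'^*$ we have
$$m_\eta(X)=2\pi i\,\eta\cdot\hat\xi(\eta)+O(\|\xi\|^2),\qquad\hat\xi(\eta)=\frac1N\sum_x\xi(x)e^{2\pi i\eta\cdot x}.$$
The vector $\hat\xi(\eta)$ depends only on $\eta$ modulo $\Lambda'^*$. Every nonzero class contains two independent vectors of length less than $\rho$. Indeed, a point of a closed equilateral triangle of side $\rho$, other than a vertex, is at distance less than $\rho$ from all three vertices. Hence
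$$\sum_{0<|\eta|\le\rho'}|m_\eta(X)|^2\ge c\|\xi\|^2\quad\text{for some fixed }\rho'<\rho.$$
For $\eta\in\Lambda'^*$ we have $1-|m_\eta(X)|^2\le C|\eta|^2\|\xi\|^2$. So (9) gives
$$E_a(TX)-\Theta_a(T\Lambda')\ge\frac\pi a\|\xi\|^2\left(c\,e^{-\pi^2(\rho'^2+o(1))/a}-Ce^{-\pi^2(\rho^2-o(1))/a}\right),$$
which is eventually nonnegative.

*The case $a_\infty=\infty$.* For $w\in\Lambda'$ put
$$t_{x,w}=|T(w+\xi(x+w)-\xi(x))|^2-|Tw|^2.$$
The part linear in $\xi$ has mean zero over $x$. So the mean of $t_{x,w}$ over $x$ lies in $[0,C\|\xi\|^2]$, and
$$E_a(TX)-\Theta_a(T\Lambda')\ge\sum_{w\ne0}e^{-a|Tw|^2}\Bigl[\frac1N\sum_x\bigl(e^{-at_{x,w}}-1+at_{x,w}\bigr)-Ca\|\xi\|^2\Bigr].\tag{11}$$

Let $V=\{u,v\}$ if $\Lambda'=\Lambda$. Otherwise let $V$ be the six shortest vectors of $\Lambda'$. Every nontrivial character of $\Lambda'/\Phi$ differs from 1 on two independent vectors of $V$; in the first case this is because $u$ and $v$ each generate $\Lambda/\Phi$.

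So for $\xi\ne0$ of mean zero, the numbers $w\cdot(\xi(x+w)-\xi(x))$ with $w\in V$ are not all zero. They sum to zero. By compactness of the unit sphere, eventually
$$\min_{x,\ w\in V}t_{x,w}\le-c\|\xi\|.\tag{12}$$
All terms $e^{-at}-1+at$ in (11) are nonnegative, and the one given by (12) is at least $c^2a^2\|\xi\|^2/2$.

Suppose that $\Lambda'=\Lambda$ or that $a\varepsilon$ is bounded. By (7), each $w\in V$ then carries at least a fixed fraction of the total weight $\sum_{w\ne0}e^{-a|Tw|^2}$. Since $a\to\infty$, the right side of (11) is eventually nonnegative.

The remaining possibility, $\Lambda'\ne\Lambda$ and $a\varepsilon\to\infty$, cannot occur. In that case (7) and (10) show that all squared distances in $T(X+\Phi)$ are at least $\rho^2(1-\varepsilon-o(\varepsilon))$. Then (12) gives $\|\xi\|=O(\varepsilon)$. But $\Lambda'$ has a shortest vector $w$ of argument $|\vartheta|<30^\circ$. The mean over $x$ of the squared distances $|Tw|^2+t_{x,w}$ is $\rho^2(1-2\varepsilon\cos2\vartheta)+O(\varepsilon^2)$. This is too small, since $2\cos2\vartheta>1$.

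### Step 3. Eventually $\Theta_a(T\Lambda')\ge\Theta_a(T\Lambda)$

We may assume that $\Lambda'=e^{i\theta}\Lambda$ with $\cos6\theta<1$. Planar lattices of density 1 satisfy $\Theta_a=(\pi/a)\Theta_{\pi^2/a}$, so in this step we may also assume $a\ge\pi$.

Group the vectors of each lattice into orbits under rotation by $60^\circ$. On one orbit, $\cos2\vartheta$ runs twice through the roots $z_1,z_2,z_3$ of $4z^3-3z=\cos6\vartheta$. The derivative of $\sum_je^{\mu z_j}$ with respect to $\cos6\vartheta$ is $\mu/4$ times the second divided difference of $e^{\mu z}$ at these roots. It therefore equals $\mu^3e^{\mu z^*}/8$ for some $|z^*|\le1$.

Apply this with $\mu=a|w|^2\sinh2\varepsilon$. By (7) and the mean value theorem,
$$\Theta_a(T\Lambda')-\Theta_a(T\Lambda)=\frac{(a\sinh2\varepsilon)^3}{24}\sum_{0\ne w\in\Lambda}|w|^6\bigl(\cos6(\vartheta+\theta)-\cos6\vartheta\bigr)e^{-a|w|^2(1+O(\varepsilon))},$$
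where the $O(\varepsilon)$ is uniform in $w$. The shortest vectors of $\Lambda$ have $\cos6\vartheta=-1$, so their terms are positive. If $a\to\infty$, these terms dominate.

Otherwise $a\to b\in[\pi,\infty)$. By reflection symmetry, the sum tends to
$$(1-\cos6\theta)\sum_{w\ne0}(-\cos6\vartheta)\,|w|^6e^{-b|w|^2}.$$
There are at most $6\ell$ vectors of squared length $\ell\rho^2$, and none for $\ell=2$. Also $b\rho^2>3.6$ and $\sum_{\ell\ge3}\ell^4e^{-3.6(\ell-1)}<1$. So the shortest vectors again dominate, and the limit is positive.

Steps 2 and 3 together contradict (8). This proves Theorem 4. ∎
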